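\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbf R}}
\newcommand{\RP}{{\mathbf R}{\mathbf P}}
\newcommand{\al}{\alpha}\newcommand{\bt}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}\newcommand{\si}{\sigma}\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}
\newcommand{\Pf}{\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill QED\medskip}

\begin{document}
\title[The expected angle between lines in three-space]{Maximizing the expected angle between pairs of lines in three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fejes T\'oth conjectured in 1959 that the expected angle between two lines, drawn independently from a probability distribution on the lines through the origin of $\R^3$, is at most $\pi/3$. We prove this and find all maximizers. Each gives mass $1/3$ to one line and spreads the rest over the orthogonal plane, invariantly under a quarter turn. Thus the threshold exponent of Lim and McCann is $\al_{\Delta^2}=1$, and the angles between $N$ lines sum to at most $\pi N^2/6$, which is sharp when $3$ divides $N$. The proof uses an explicit, non-polynomial three-point semidefinite certificate.
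\end{abstract}
\maketitle

\section{Introduction}

How large can the sum of the non-obtuse angles between $N$ lines through the origin of $\R^3$ be? Fejes T\'oth \cite{FT} conjectured that it is largest when the lines are shared as evenly as possible among three orthogonal axes. He proved this for $N\le6$. As $N\to\infty$, the conjecture says that the mean angle is at most $\pi/3=1.047\ldots$. His upper bound $2\pi/5$ was lowered to $3\pi/8$ by Fodor, V\'{\i}gh and Zarn\'ocz \cite{FVZ}, to $1.1108$ by Bilyk and Matzke \cite{BM}, and to $1.08326$ by Gorbachev and Lepetkov \cite{GL}. The last authors also showed that the two-point linear programming bound exceeds $1.0521$, so it cannot settle the question.

Let $\La(L,L')\in[0,1]$ be the angle between $L,L'\in\RP^d$, divided by $\pi/2$. For a probability measure $\mu$ on $\RP^d$ set
\[
E_\al(\mu)=\frac12\iint\La^\al\,d\mu\,d\mu .
\]
Lim and McCann \cite{LM1,LM2} showed that there is a threshold $\al_{\Delta^d}\ge1$ such that equal masses on $d+1$ orthogonal lines maximize $E_\al$ exactly when $\al\ge\al_{\Delta^d}$. Using an appendix by Bilyk, Glazyrin, Matzke, Park and Vlasiuk, they obtained $\al_{\Delta^d}<2$; see \cite{BMN} for other projective spaces. The continuous Fejes T\'oth conjecture is the assertion $\al_{\Delta^d}=1$, and it was known only for $d=1$. We prove it for $d=2$, the case Fejes T\'oth posed.

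\begin{theorem}[The continuous conjecture in three-space]\label{main}
Every probability measure $\mu$ on $\RP^2$ satisfies $E_1(\mu)\le1/3$. Equality holds if and only if $\mu=\frac13\de_L+\frac23\rho$, where $\rho$ is a probability measure on the lines orthogonal to $L$ which is invariant under the quarter turn about $L$.
\end{theorem}

\begin{corollary}[Threshold, finitely many lines, connectedness]\label{cor}
\ \\
(i) $\al_{\Delta^2}=1$.\\
(ii) The angles between $N$ lines through the origin of $\R^3$ sum to at most $\pi N^2/6$. This is the conjectured maximum if $3\mid N$, and exceeds it by $\pi/6$ otherwise.\\
(iii) The maximizers of $E_1$ on $\RP^2$ form a connected set in the $L^\infty$ optimal transport metric $d_\infty$.
\end{corollary}

Part (iii) answers, for $d=2$, a question left open in \cite{LM2}. We do not remove the additive gap $\pi/6$ in (ii), and we do not treat $d\ge3$.

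Three-point bounds are due to Bachoc and Vallentin \cite{BV}. They were adapted to energies by Cohn and Woo \cite{CW} and to measures in \cite{BFG}. Our certificate has to be sharp on an infinite-dimensional family of maximizers, and it is not a polynomial. It combines three known ingredients: the Fourier proof for $d=1$ \cite{BM}; the frame potential \cite{BF}, as used in the appendix of \cite{LM2}; and a passage to the lines orthogonal to a given one, modelled on the Moon--Moser proof of Tur\'an's theorem \cite{MM}.

Section \ref{S:kernel} reduces Theorem \ref{main} to an inequality for triples of lines. Sections \ref{S:trig}--\ref{S:pos} reduce that inequality to inequalities between explicit elementary functions of one real variable. We state most of these one-variable inequalities without writing out the calculus, and list values for the main ones. The listed values come from direct evaluation, not from interval-arithmetic software.

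From now on the exponent is $1$, which frees the letter $\al$. {\em All angles are measured in right angles.} Thus $\sin p$ means $\sin(\pi p/2)$, and likewise for the other trigonometric functions. We write $\la=\pi/2$, so that $\sin'=\la\cos$. The inverse of $\sin$ in these units is $\phi:[-1,1]\to[-1,1]$.

\section{A three-point bound for the energy}\label{S:kernel}

For $p,q\in[0,1]$ define
\begin{gather*}
h(p)=\sin^2p-p,\qquad V=h(p)h(q)-\tfrac12\big(p\,h(q)+q\,h(p)\big),\\
m=\min\{p,q,1-p,1-q\},\qquad K=2(\min\{p,q\}-pq)-m .
\end{gather*}
Given lines $L,L',L''$, put $p=\La(L,L')$ and $q=\La(L,L'')$. Let $\vartheta$ be the angle at $L$ between shortest geodesics to $L'$ and $L''$, and let $\omega=\cos\vartheta$. Set
\[
G_L(L',L'')=2(1-p)(1-q)+(|\phi(\omega)|+\omega^2)(pq+K)+(\phi(\omega)+\omega)m-(1-\omega^2)V .
\]
This is well defined and continuous. Indeed $m=0$ when $p$ or $q$ is $1$, and the last three terms vanish when $p$ or $q$ is $0$. Summing over the three cyclic permutations, let
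\[
S(L,L',L'')=\sum_{\rm cyc}\big[\,2-2\La(L',L'')-G_L(L',L'')\,\big].
\]

\begin{proposition}[Lower bound for the kernel]\label{psd}
For every probability measure $\mu$ on $\RP^2$,
\[
\iiint G\,d\mu^3\ge\frac89-\frac13\iint\La\,d\mu^2 .
\]
\end{proposition}

\Pf Fix $L$, and write $\succeq$ for the positive semidefinite order on kernels in $(L',L'')$. Each $\cos j\vartheta$ is $\succeq0$, and
\begin{equation}\label{fourier}
\phi(\omega)=\sum_{j\ \rm odd}\frac{8\cos j\vartheta}{\pi^2j^2},\qquad
|\phi(\omega)|=\frac12+\sum_{j\ \rm odd}\frac{4\cos2j\vartheta}{\pi^2j^2}.
\end{equation}
The sine series of $\min\{p,q\}-pq$ shows that $m$ and $K$ are the sums of $4\sin(2jp)\sin(2jq)/(\pi^2j^2)$ over odd and over even $j\geq 1$ respectively. Since $h(1-p)=-h(p)$ and $\frac12\int_0^1h'^2=\frac12(\pi^2/8-1)<\frac18$, Cauchy--Schwarz gives $K\succeq8h(p)h(q)$. Put $\varsigma=\sin p\cos p\,\sin q\cos q$. Then $m\succeq\varsigma$, and Schur's product theorem yields
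\[
G_L\succeq\big[2(1-p)(1-q)+pq+8h(p)h(q)-\tfrac12V\big]+\varsigma\cos\vartheta+\tfrac12(1.8\,pq+V)\cos2\vartheta .
\]
We compare this with one third of
\[
\cos^2\La(L',L'')=\cos^2p\cos^2q+\tfrac12\sin^2p\sin^2q\,(1+\cos2\vartheta)+2\varsigma\cos\vartheta .
\]
The $\cos\vartheta$ part of the difference is $\succeq0$. So is the $\cos2\vartheta$ part: in the basis $p,h(p)$, the kernel $1.8pq+V-\frac13\sin^2p\sin^2q$ has diagonal entries $\frac{22}{15},\frac23$ and off-diagonal entry $-\frac56$. Put $e=\frac23-\int p\,d\mu$ and $B=\int h(p)\,d\mu$. The remaining part integrates to
\[
\tfrac59+\tfrac13B+\tfrac52e^2+\tfrac12eB+7B^2\ge\tfrac59+\tfrac13B .
\]
Hence $\iint G_L\,d\mu^2\ge\frac59+\frac13B+\frac13\iint\cos^2\La\,d\mu^2$. Now integrate in $L$, and use $h(\La)+\cos^2\La=1-\La$. \QED

\begin{theorem}[Inequality for triples]\label{triple}
We have $S\ge0$. Equality holds only if the three lines are coplanar, or one of them is orthogonal to the other two.
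\end{theorem}

\noindent{\bf Proof of Theorem \ref{main}.} Let $A=\iint\La\,d\mu^2$. Theorem \ref{triple} and Proposition \ref{psd} give $2-2A\ge\frac89-\frac13A$, that is, $A\le\frac23$.

If $A=\frac23$, then $S$ vanishes on all triples from the support. Either the lines of the support are mutually orthogonal, or two of them are distinct and non-orthogonal. In the second case every other line lies in their plane or is normal to it. In both cases $\mu=c\,\de_L+(1-c)\rho$, with $\rho$ carried by $L^\perp$. For such a measure,
\[
A=2c(1-c)+(1-c)^2\iint\La\,d\rho^2 .
\]
By \eqref{fourier} the last integral is at most $\frac12$, with equality exactly when $\rho$ is invariant under the quarter turn. So $A=\frac23$ exactly when this invariance holds and $c=\frac13$. \QED

\noindent{\bf Proof of Corollary \ref{cor}.} Part (i) follows from $\La^\al\le\La$ for exponents above $1$. For (ii), apply the theorem to the empirical measure. For (iii), note that $\rho$ is determined by its restriction to a half-open quarter arc. Contracting this arc linearly to its endpoint joins $\mu$ to an orthonormal basis by a $d_\infty$-continuous path of maximizers. Rotations join any two such bases. \QED

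\section{Explicit formulas for a triple}\label{S:trig}

By continuity we may assume that the three lines are not coplanar. Let $x\le y\le z\le1$ be the angles between them. Let $X\le Y\le Z\le1$ be the opposite vertex angles, each replaced by its supplement if it is obtuse. We use the following notation throughout:
\begin{gather*}
\ga=1-x,\quad\al=1-y,\quad\bt=1-z,\quad\si=\al+\bt,\quad\de=\al-\bt,\quad\iota=2x-1,\\
s=\sin x,\quad t=\cos x,\quad\tau=\tan\tfrac x2,\quad u=\sin\al,\quad v=\sin\bt,\quad D=\cos\al\cos\bt,\\
\ka=\cos X,\quad a=\cos Y,\quad b=\cos Z,\quad T=\tan\tfrac X2,\quad k=\sin X/s,\\
g(\omega)=\omega(1-\omega),\qquad\Pi=xyz+h(x)h(y)h(z).
\end{gather*}
Thus $\sin Y=k\cos\al$, $\sin Z=k\cos\bt$ and $1-\ka=Tks$.

Call the triple {\em negative} if the product of the three inner products of unit vectors on the lines is $\le0$, and {\em positive} otherwise. A negative triple spans a spherical triangle with sides $x,y,2-z$, so that $\si<x$. When $\bt>0$, all its vertices have $\omega<0$. A positive triple spans a triangle with sides $x,y,z$. In both cases let $\tilde Z$ be the interior angle opposite the third side. A positive triple is {\em obtuse} if $\tilde Z>1$, and {\em acute} otherwise.

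\begin{lemma}[Formulas for $S$]
For a negative triple,
\begin{equation}\label{neg}
\begin{split}
S={}&M+3k^2\Pi-2\al\bt\sin^2X-2\ga\bt\sin^2Y-2\ga\al\sin^2Z\\
&+\bt g(\ka)+\bt g(a)+\al g(b)-6(x-\si),
\end{split}
\end{equation}
where $M=X(1-\si-\al\bt)+Y(x-\bt(1+\ga))+Z(x-\al(1+\ga))$. For a positive triple,
\begin{equation}\label{pos}
\begin{split}
S={}&(1+\bt)(Xy+Yx)+(1+\al)Zx+3k^2\Pi+2\bt(y\sin^2X+x\sin^2Y)\\
&+2x\al\sin^2Z-m_Xg(\ka)-m_Yg(a)-m_Zg(b)-6x+2\de\\
&+2m_Z(1-Z+b)\mathbf 1_{\rm obtuse},
\end{split}
\end{equation}
where $m_X=\min\{y,\bt\}$, $m_Y=\min\{x,\bt\}$ and $m_Z=\min\{x,\al\}$.
\end{lemma}

\Pf Consider a vertex with adjacent sides $p\le q$, opposite side $c$ and non-obtuse angle $C$. Put $W=pq+K\pm m$, where $\pm$ is the sign of $\omega$. Then $W=p(2-q)$ or $W=2(p+q-1)_+-pq$ respectively. The contribution of the vertex to $S$ is
\[
CW+(W-pq)\sin^2C\mp mg(|\omega|)-2\big(c-1+(1-p)(1-q)+W\big)+(pq+V)\sin^2C .
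\]
Since $\sin^2C=k^2(c+h(c))$, the last terms add up to $3k^2\Pi$. Adding the others gives both formulas. \QED

Formula \eqref{neg} shows that $S=0$ when $\al=\bt=0$, and in the coplanar limit $\si=x$.

Put $(\xi,\xi')=(\si,\de)$ for negative triples and $(\xi,\xi')=(\de,\si)$ for positive ones. Let $2\nu=2-Y-\tilde Z$. The cosine rule and Napier's analogies give
\begin{equation}\label{nap}
\begin{gathered}
D(1-\ka)=\cos\xi-t,\qquad\tan\nu=T\,\frac{\sin(\xi'/2)}{\cos(\xi/2)},\\
a+\cos\tilde Z=(1-\ka)\frac{\sin\xi'}s,\qquad a-\cos\tilde Z=(1+\ka)\frac{\sin\xi}s .
\end{gathered}
\end{equation}
If $x$ and $\xi$ are fixed and $\xi'$ increases at rate $2$, then
\begin{equation}\label{var}
X'=T\sin\xi'/D,\qquad Y'=-T/\cos\bt,\qquad\tilde Z'=-T/\cos\al .
\end{equation}

We also need some facts on $[0,\frac12]$. The function $\theta(p)=(1-p)\tan p/p$ is convex and decreases from $\la$ to $1$. The function $H(p)=p-\sin^2p=h(1-p)$ is concave, with
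\[
0\le H\le\min\{.106,\ p(1-2p),\ .139(1-p)\},\qquad-.571\le H'\le1 .
\]
For $\bt\le\al\le\frac12$,
\begin{equation}\label{wr}
0\le\mathcal W:=H(\al)H'(\bt)-H'(\al)H(\bt)\le\de .
\end{equation}
The lower bound follows from concavity. For the upper bound, note that $\partial_\al\mathcal W\le\max\{H'(\bt)^2,.33\}+2\la^2H(\bt)\le1$.

\section{Negative triples}\label{S:neg}

Here $\al\le\frac12$. We prove the stronger inequality $S\ge\Psi$, where
\[
\Psi=C\de^2(1-\ka),\qquad
C=\begin{cases}3/(4x)-.975&\text{if }x\le\frac12,\\1.05\,\ga&\text{if }x\ge\frac12.\end{cases}
\]

\begin{lemma}[Triples containing an orthogonal pair]\label{face}
If $\bt=0<\al<x$, then $S>\Psi$.
\end{lemma}

\Pf Put $r=b=\tan\al\tan\ga\in(0,1)$ and $\phi=\phi(r)$. Then $k^2=1-r^2$, $Z=1-\phi$ and $\ka=t/\cos\al$.

\smallskip\noindent{\em Case $x\ge2/3$.} Here $r\le3\al\ga\le\frac13$. With $\zeta=\al\ga/(xy)$, formula \eqref{neg} reads
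\[
\frac S{xy}=2\zeta-\phi(1-2\zeta)-r^2(3-2\zeta)-\frac{x-X}x-\frac{y-Y}y+\frac{\zeta g(r)}\ga .
\]
We have $x-X\le\frac2\la\tan\frac{x-X}2=\frac{2r}{\la(1+k)}\tan\frac\al2\le.53\,r\al$, and likewise $y-Y\le.53\,r\ga$. Moreover
\[
\phi\le.65r,\qquad r/\zeta=\theta(\al)\theta(\ga),\qquad r\ge2.467\al\ga(1+.82\al^2+.82\ga^2).
\]
For $p\le\frac13$ we have $\theta(p)\le1.571-1.24p$ and $\theta(p)\tan p\le2.47p(1-.55p)$. Finally $\Psi\le1.05\al^2\ga(1-1.5\ga)$. Substituting, and using $\al^2+\ga^2\ge2\al\ga$,
\[
\begin{split}
\frac{S-\Psi}{\al\ga}\ge{}&(.395-.324\ga+1.59\ga^2)-\al(14.54\ga-10.07\ga^2-1.09)\\
&+\al^2(1.59+5.35\ga+6.5\ga^2).
\end{split}
\]
This quadratic in $\al$ has negative discriminant for $0\le\ga\le\frac13$.

\smallskip\noindent{\em Case $x\le2/3$.} Put $w=\al/x$. Since $\tan\al=r\tan x$,
\[
w=r(1+k^2\Omega),\qquad\Omega=\frac1x\int_0^x\frac{\tan^2p}{1+r^2\tan^2p}\,dp\le\Omega_0:=\frac{\tan x}{\la x}-1 .
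\]
By Cauchy--Schwarz,
\[
\frac1\Omega\le\frac1{\Omega_0}+\frac{r^2}{x\Omega_0^2}\int_0^x\tan^4p\,dp\le\frac{1.22}{x^2}-1.2+2.35r^2 .
\]
The quotient $\phi(ks)/k$ is convex in $k^2$, so $X\ge xk(1-r^2\Omega_0/2)$. Since $t\ge\frac12$, we have $T=ks/(1+\ka)\le k\tau\cos\frac\al2$. Then \eqref{nap} gives $Z-Y=2\nu\le\al k\tau$. Put
\[
A=2+2\phi+r+r^2,\qquad B=k^2+k-Z,\qquad\ell=\frac{k+(1-r)(2Z-3+r-r^2)}{rk^2}.
\]
These depend on $r$ only. Inserting the bounds on $X$ and $Y$ in \eqref{neg}, and using $y\le1-xr$, we get
\begin{equation}\label{Phi}
\frac S{xrk^2}\ge\ell-\frac{xB}{k^2}-\frac{x\tau}k+\Omega(A-xB-xk\tau)-\frac{(1-xr)r\Omega_0}{2k}.
\end{equation}
If $x\ge.6$, then $r\le\tan^2\ga<.53$. Let $q=\min\{1.35+2.3r,\ 2+1.25r\}$, and consider the following four quadratics in $x$:
\begin{align*}
Q_0&=A-xB-.867kx^2-q(1.22-1.2x^2+2.35r^2x^2),\\
Q_1&=\ell-x\big[B/k^2+.26r+.275r(1-r/2)/k\big]+x^2(q-.83/k),\\
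Q_2&=\ell-xB/k^2+x^2\big(q-[.85+.64r(1-.5r)]/k\big)-.084,\\
Q_3&=\ell-xB/k^2+x^2\big(q-[.867+.74r(1-.6r)]/k\big)-.084 .
\end{align*}
Take $Q_1,Q_2,Q_3$ on the intervals $[0,\frac12]$, $[\frac12,.6]$, $[.6,\frac23]$ respectively, and $Q_0$ on all three. On the last interval take $r\le.53$ only. The minimum over $x$ of each $Q_i$ is an explicit function of $r$, and it is positive:
\[
\begin{array}{c|cccccccccc}
r&0&.1&.2&.3&.4&.5&.6&.7&.8&.9\\\hline
Q_0&.021&.034&.041&.054&.074&.078&.037&.066&.11&.19\\
Q_1&.36&.25&.17&.11&.070&.048&.047&.053&.11&.32\\
Q_2&.22&.14&.080&.044&.022&.014&.023&.035&.065&.19\\
Q_3&.19&.11&.061&.031&.012&.009
\end{array}
\]
The least values are about $.021$, $.045$, $.014$ and $.008$. As $r\to1$, $Q_0$ stays positive and $Q_1,Q_2\to+\infty$.

Since $\tau\le.867x$, positivity of $Q_0$ shows that the term containing $\Omega$ in \eqref{Phi} is at least $qx^2$. On the three intervals we have, respectively,
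\[
\tau/x\le.83,\ .85,\ .867,\qquad\Omega_0/x^2\le1.1,\ 1.28,\ 1.48 .
\]
For $x\le\frac12$ we have $x^2(1-xr)\le\frac x2(1-\frac r2)$, and
\[
\Psi/(xrk^2)\le\tfrac14(3-3.9x)(1-t)(1+\Omega_0)^2\,r\le.26\,rx .
\]
For $x\ge\frac12$ the quantity
\[
\frac\Psi{xrk^2}=\frac{1.05\,\ga\al^2s^2}{(1+\ka)xr}
\]
increases with $\al\le\ga$, and at $\al=\ga$ it is at most $.084$. So $(S-\Psi)/(xrk^2)\ge Q_i>0$ on the $i$-th interval. \QED

Next fix $x$ and $\si$, and let a prime denote differentiation in $\bt$.

\begin{lemma}[Monotonicity]\label{mono}
If $\bt>0$, the right side of \eqref{neg} satisfies $S'>-4C\de(1-\ka)$.
\end{lemma}

\Pf Put $j=\la\sin\de/D=\la(\tan\al-\tan\bt)$ and $\varrho=x/s^2$. By \eqref{nap} and \eqref{var}, $\ka'=(1-\ka)j$, and $R=S'/(1-\ka)$ is given by
\[
\begin{split}
R={}&\ka+j\bt(1-2\ka+4\al\ka)+(1+\ka)\Big[(3\varrho-2)\de+\frac{3h(x)\mathcal W}{s^2}\Big]\\
&-\frac{6\ka j\Pi}{s^2}+\frac\Gamma s+\frac{M'}{1-\ka},
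\end{split}
\]
where
\[
\Gamma=(1-\iota(a+b))\sin\de+\frac\la D\big[\al(1-2\iota b)\cos^2\bt-\bt(1-2\iota a)\cos^2\al\big].
\]
If $\de=0$ then $R=\ka>0$, so assume $\de>0$. We first estimate three of the terms.

(a) We have $\al\cos^2\bt-\bt\cos^2\al\ge\de$ and $\sin\de+\la\de/D\ge2\la\de$. If $\iota\le0$, use $\al b\cos^2\bt\ge\bt a\cos^2\al$. This follows from $sa\cos\bt=u+tv$ and $sb\cos\al=v+tu$. If $\iota\ge0$, use $b\le a\le\ka\le\min\{1,t/(1-t)\}$, which also gives $2\iota\ka<1$. In both cases $\Gamma\ge2\la\de(1-2\iota_+\ka)$.

(b) The second term of $R$ can be negative only if $\al<\frac14$, and then $j\le2.89\de$. So this term is at least $-.19\de$. If $x\ge\frac12$, then $\ka\le(.7072+u^2)/\cos^2\al$, and the term is at least $-.06\de$.

(c) We have $Z-Y=2\nu\ge\de T$, $X\le4T/\pi$ and $x-\al(1+\ga)\le1-\si$. Differentiating $M$ therefore gives
\[
\frac{M'}{\de T}\ge2(1+\ga)-\frac4\pi-\frac\la D\Big[(1-\si)\Big(1+\sin\frac\si2\Big)-\al\bt\Big].
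\]
Since $\si\le\frac23$, we have $(1-\si)(1+\sin\frac\si2)\le\cos\si=D-uv$. Hence
\begin{equation}\label{Mprime}
\frac{M'}{1-\ka}\ge\frac\de{\sin X}\Big[2\ga-.845+\frac{\la(uv+\al\bt)}D\Big].
\end{equation}
We claim that this is at least $\de M_*$, where $M_*=\min\{2\ga-.845,\ 1.7(2\ga-.845)\}$. The claim is clear if $2\ga\ge.845$ or $\ka\le.808$. Otherwise $\ga>.29$ and $\ka\le\tan\ga+1.4uv/D\le.808+1.4uv/D$. The last term in the bracket is then at least $1.57(\ka-.808)$. On the other hand,
\[
(.845-2\ga)(1-1.7\sin X)\le1.39(\ka-.808).
\]
This proves the claim.

\smallskip\noindent{\em Case $x\le1/2$.} Here $\Pi\le xyz$ and $h(x)\mathcal W\ge-x(1-2x)\de$. Since $\theta(\al)\le\theta(\bt)$, we have $jyz\le\la\de\theta(\al)\le\la\de(\la-1.14\de)$. So
\[
R\ge\ka+\de\big[(1+\ka)(6x\varrho-2)+2\la/s-.19\big]-6\la\varrho\ka\de(\la-1.14\de).
\]
This bound is affine in $\ka$ and positive at $\ka=0$, so it suffices to take $\ka=1$. Put $P=(x/s)^2\le\la^{-2}+.379x^2$ and $e=\de/x\le1$. Using $6\la^2P-2\la\sqrt P-4\le12.47(P-\la^{-2})$, we obtain a bound which decreases in $P$. It yields
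\[
\frac x\de(R+4C\de)\ge\frac1e-1+be-(3.23x+4.73x^2-4.54x^3),
\]
where for this step only $b=4.33x+4.05x^3$. If $x\le.22$, the first three terms add up to at least $b$, which exceeds the bracket. If $x\ge.22$, they add up to at least $2\sqrt b-1>4.47x$, which again exceeds the bracket.

\smallskip\noindent{\em Case $x\ge1/2$.} Now $h(x)\mathcal W\ge0$, $\Pi\le1.003xyz$, and $t\le\ka D\le t(1+v)$. Therefore
\[
\frac{6\ka j\Pi}{s^2}\le\frac t{\cos\al}\,6\la\varrho\cdot1.003\,\frac y{\cos\al}\,\frac{z}{1-v}\,\sin\de\le\frac t{\cos\al}\,6\la\varrho\,\de(1.62-1.22\de).
\]
For the last step fix $\de$. The product $\frac y{\cos\al}\frac z{1-v}$ is log-convex in $\al$. So one need only check the endpoints $\al=\de$ and $\al=(1+\de)/3$ of the range allowed by $2\al+\bt\le1$. Put
\[
c_1=3\varrho-2.06+2\la/s+M_*>0,\qquad c_2=4\la\iota/s-3\varrho+2 .
\]
Since $c_2\ga<1$ and $\ka\ge t/\cos\al$,
\[
R\ge\frac t{\cos\al}\big[1-c_2\de-6\la\varrho\de(1.62-1.22\de)\big]+c_1\de .
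\]
If the bracket is nonnegative we are done. Otherwise replace $t/\cos\al$ by $\tan\ga$, and apply the arithmetic-geometric mean inequality:
\[
(R+4C\de)/\de\ge c_1+4.2\ga-(c_2+15.27\varrho-6.77\sqrt\varrho)\tan\ga .
\]
This function of $\ga$ is positive. At $\ga=0,.1,.2,.3,.35,.4,.45,.5$ its values are $2.65$, $1.33$, $.58$, $.22$, $.15$, $.13$, $.13$, $.14$. \QED

\begin{proposition}[Negative triples]\label{P:neg}
A non-coplanar negative triple with $\al>0$ has $S>0$.
\end{proposition}

\Pf The function $S-\Psi$ is continuous on the compact set $0\le\bt\le\al\le\ga$, $\si\le x$. It is nonnegative where $\bt=0$ or $\si=x$. By Lemma \ref{face}, it suffices to show that it has no minimum point with $\bt>0$ and $\si<x$.

If $\al<\ga$, decrease $\bt$ and increase $\al$ equally. Since $-\Psi'\ge4C\de(1-\ka)$, Lemma \ref{mono} shows that $S-\Psi$ strictly decreases.

If $\al=\ga$, then $x>\frac12$. Decrease $\bt$ and increase $\ga$ instead. Apart from the term $\al g(b)$, formula \eqref{neg} is symmetric in $\al$ and $\ga$. So the derivative of $S$ with respect to $\bt$ along this path is $S'+g(b)$. That of $-\Psi$ is
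\[
(1-\ka)\big[1.05\de^2+2C\de-C\de^2\la/\cos\bt\big]\ge2C\de(1-\ka).
\]
Also $\ka\ge b\ge\tan^2\ga\ge2C\de$, so $g(b)\ge2C\de(1-\ka)$. Again $S-\Psi$ strictly decreases. \QED

\section{Positive triples}\label{S:pos}

Here $\bt>0$ and $\de<x$. Put $\eta=\tau\tan\frac\si2$ and $\nu_0=(\tilde Z-Y)/2$. Delambre's formulas give
\begin{equation}\label{del}
\sin\nu=\eta\cos\nu_0,\qquad\sin\nu_0\le\frac{\tan(\de/2)}\tau,\qquad\cos\nu_0=\frac{\sin(X/2)\cos(\si/2)}{\sin(x/2)} .
\end{equation}
The next three propositions cover all positive triples. Together with Proposition \ref{P:neg}, they prove Theorem \ref{triple}.

\begin{proposition}[Two short sides]
A positive triple with $\al\ge x$ has $S>0$.
\end{proposition}

\Pf Here $x\le\frac12$ and $m_Z=x\ge m_Y$. Put
\[
r=\de/x,\qquad N=1+.89r,\qquad q=\frac{\sin y}{\sin z},\qquad\epsilon=\frac{\cos\de-t}{1-t}.
\]
The quotient $(\cos\de-t)/(x-\de)$ is concave in $\de$, and it follows that $(1-r)N\le\epsilon\le1-r^2$. By \eqref{pos} and \eqref{nap},
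\[
S/(x\epsilon)\ge T_1+T_2+T_3+T_4-1/N,
\]
where
\begin{gather*}
T_1=\frac{Xy(1+\bt)-(x-\de)}{x\epsilon},\qquad T_2=\frac{\bt Y+\al Z-2\nu}\epsilon,\\
T_3=\frac{1+\ka}{1+t}\,n,\qquad n=\frac{3\Pi}{xD}+(2\bt-1)q+\frac{2\al-1}q,\\
T_4=\frac\tau D\Big[\frac sx\big(2y\bt+\ka(2y\bt-m_X)\big)-\sin\si\Big].
\end{gather*}
The cosine rule gives $(1+\ka)/(1+t)\ge1-\tau^2\tan\al\tan\bt$.

{\em The term $T_1$.} We have $\sin\frac X2=\sqrt{\epsilon/D}\,\sin\frac x2$. If $\epsilon\ge D$, then $X\ge x\sqrt{\epsilon/D}$. If $\epsilon<D\le t$, then $r>x$, and the same bound holds with an extra factor $1-.103x^2\ge1-.052r$. From $D\le(1-\al^2)(1-\bt^2)$ we get
\[
\frac{y^2(1+\bt)^2}D\ge\frac yz\cdot\frac{1+\bt}{1+\al}\ge\frac{1-r/3}{1+r}.
\]
Hence
\[
\frac{Xy(1+\bt)}{x-\de}\ge(1-.052r)\sqrt{\frac{N(1-r/3)}{1-r^2}}\ge1+.22r(1+r),
\]
and so $T_1\ge.22r$.

{\em The term $T_2$.} We have $\eta\le.4143\si$ for $\si\le1$, and $\eta\le\min\{\frac12,\ .4143+.195(\si-1)\}$ for $\si\ge1$. By \eqref{del}, $2\nu\le\frac43\eta\cos\nu_0$, $\sin\nu_0\le r$ and $\epsilon\le\cos\nu_0$. Also $\bt Y+\al Z\ge\si(Y+Z)/2$. For obtuse triples $(Y+Z)/2=1-\nu_0\ge\cos\nu_0\max\{.636,1/N\}$. For acute triples $(Y+Z)/2=1-\nu\ge1-\frac23\eta$. In both cases
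\begin{equation}\label{T2}
T_2\ge\si\max\Big\{.636,\ \frac1N-\frac23\eta(1-r)\Big\}-\frac43\eta\ge.083\min\{\si,1\}.
\end{equation}

\smallskip\noindent{\em Case $\al\le1/2$.} Put $e=\bt/\al\ge1-r$. The bounds $\sin^2p\ge2p^2$ and $H(p)\le p(1-2p)$ give
\[
Dn\ge1-\si+2\al^2+2\bt^2+2\al\bt\si-12\al^2\bt^2,\qquad D\le1-\al^2-\bt^2 .
\]
Hence $n\ge1-\si+3(\al^2+\bt^2)-.1\de^2$. This lower bound is at most $\frac32$, so it also bounds $T_3+1.03\al\bt$ from below. Since $s/x\ge\sin y/y$ and $\tau\le.83\al$,
\[
T_4\ge\tau(2\bt/\cos\bt-\tan\al-\tan\bt)\ge-\al^2(1.66-.34e).
\]
From \eqref{T2}, $\eta\le.83\al\si$ and $1-1/N\ge.47r$, we get
\[
T_2-1/N\ge\si-1+.94\al^2(1-e)^2-.83\al^2(1+e)(\tfrac43+\tfrac23e).
\]
Finally $T_1\ge.88\al^2(1-e)$. Adding these, $S/(x\epsilon)\ge\al^2(1.95-4.91e+3.28e^2)>0$.

\smallskip\noindent{\em Case $\al\ge1/2$.} Now $m_X\le y$ and $2y\bt\ge(1-\de)m_X$. Also $\sin p-p\le.211$ for $p\in[0,1]$, and $1-q\le\de/z\le r/(1+r)$. Therefore
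\[
T_4\ge-.586\big[u+qv-q(2\bt-\de)\big]_+\ge-.248-\frac{.586r}{1+r}-.293r .
\]
By \eqref{T2}, $T_2\ge.083-.042r$. So it suffices to prove that $T_3\ge1.19$. We use the tangent line bound $p/\sin p\ge.707-.152(1-2p)$.

If $z\ge\frac12$, then $\Pi\ge xyz$ and $n\ge.706(1+z)/\sin z$. Hence
\[
T_3\ge.706(1-.172\cot z)(1+z)/\sin z\ge1.2 .
\]
If $z\le\frac12$, put $E=2-2y-2z$. Then $\Pi\ge xyz(1-E^2/4)$, and
\[
n\ge(1.499-.323E)(1-E^2/4)+E\ge1.499+.24E .
\]
Moreover $\tau^2\tan\al\tan\bt\le\tan^2\frac y2\cot^2y\le\min\{\frac14,\ .172+.2E\}$. Again $T_3\ge1.19$. \QED

In the two remaining cases $\al\le x_*:=\min\{x,\ga\}\le\frac12$. Then $m_X=m_Y=\bt$ and $m_Z=\al$.

\begin{proposition}[Obtuse triples]
An obtuse triple with $\al\le x$ has $S>0$.
\end{proposition}

\Pf We compare with the triple which has the same $x$ and $\de$ but $\bt=0$, and mark its data by a subscript $0$. By Section \ref{S:neg}, $S_0\ge0$. Along the path from that triple to ours, \eqref{var} shows that $X,T,k,Z$ increase and $Y$ decreases. It also gives
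\[
Y_0-Y\le Z-Z_0\le\frac{\bt T}{\cos\al},\qquad b_0-b\le\frac{\la\bt Tk}{\cos\al}.
\]
The derivative of $Xy(1+\bt)$ along the path is
\[
Ty(1+\bt)(\tan\al+\tan\bt)-X\si\ge-.28\,T\si,
\]
so this term decreases by at most $.28T\al\bt$. By \eqref{nap},
\[
Z-Y\le1.09\si T,\qquad k^2-k_0^2\ge\frac{2\ka Tk\,uv}{s\cos\de}.
\]
We also have $b_0^2-b^2\le k^2-k_0^2$, $1-k^2=b^2-k^2v^2$, and $h(x)h(y)h(z)\ge-x(1-2x)_+\al\bt$. Put $x_1=\min\{2x,1\}$. Subtracting the two values of \eqref{pos} gives
\[
\begin{split}
\frac{S-S_0}\bt\ge{}&(2\ga+4x)b^2+3xk^2(x_1\al-2v^2)+c\,\frac{k^2-k_0^2}\bt+(1-\ka)\big(2y+(2y-1)\ka\big)\\
&-(a-b)\big(1+\iota_+(a+b)\big)-\frac{\la\de Tk}{\cos\al}-TE,
\end{split}
\]
where
\[
c=3x(1-\de)-\de(1-2x)_+,\qquad E=1.09x\si+\frac{\de(1+\ga)}{\cos\al}+.28\al<3 .
\]
If $k\le1$, then $T(1-k)\le k(1-k)\le b^2/2$. So for every $k$, the first term allows us to replace $TE$ by $TkE$.

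Obtuseness gives $v\le tu\le\frac12$ and $\ka\ge\ka_*:=t/\sqrt{1+t^2}$. Thus $v\ge1.5\bt$ and $v^2\le.75\bt$. Also $u\ge1.414\al$ and $\al c\ge3x(\al-\de/2)$. By \eqref{nap}, $a-b=Tk\sin\si$ and $a+b\le2\la\de/s$. Using $k^2=Tk(1+\ka)/s$, we conclude that
\[
\begin{split}
\frac{S-S_0}{\bt Tk}\ge{}&\frac{3x}s\Big[(1+\ka_*)(x_1\al-1.5\bt)+4.24\ka_*\Big(\al-\frac\de2\Big)\Big]+\frac{\al s}{x_*}\big[1+(1+\ka_*)(1-2x_*)\big]\\
&-(\la+1.09x)\si-.28\al-\de\Big[\frac{\la+1+\ga}{\cos x_*}+\frac{2\la\iota_+}s\Big].
\end{split}
\]
The right side is linear in $(\al,\bt)$, so it suffices to check $\bt=\al$ and $\bt=0$. In each case it equals $\al$ times a positive function of $x$. These two functions are smallest at $x=\frac12$, where they are about $.42$ and $.63$. \QED

\begin{proposition}[Acute triples]
An acute triple with $\al\le x$ has $S>0$.
\end{proposition}

\Pf {\em Step 1: reduction to $\al=\bt$.} The flow $\al'=a$, $\bt'=-b$ preserves $x$, $X$ and $k$, and it has $Y'=-ku$ and $Z'=kv$. Run backwards, it keeps the triple acute and reaches $\al=\bt$. So it suffices to show that $S'\ge0$.

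Differentiate \eqref{pos}, and use
\[
b\phi(a)\ge a\phi(b),\qquad\al\sin2\bt\ge\bt\sin2\al,\qquad k(u-v)\le(a-b)T .
\]
The last inequality follows from \eqref{nap}. The result is $S'\ge bP+(a-b)Q$, where
\begin{align*}
P={}&(2-\de)(1-X)+\ka+(1-2\de)\ka^2+3\de(1-xk^2)-3k^2h(x)\mathcal W,\\
Q={}&2-(X+xT)(1+\bt)-2\bt\sin^2X+3xb^2+\iota ab\\
&+3k^2H(\bt)\big(x+h(x)H'(\al)\big)-\la k^2\iota_+\bt\sin2\al .
\end{align*}
Acuteness gives $v\ge tu\ge u^2$, whence $\de\le.18$. It also gives $x\le X$ and $k^2\le2$. The last two terms of $P$ have a nonnegative sum. This is clear for $x\le\frac12$; for $x\ge\frac12$, \eqref{wr} bounds the sum below by $3\de(1-k^2s^2)\geq 0$. Thus $P\ge2.15\ka+.64\ka^2$.

If $x\le\frac12$, then $a\le s\tan x$ and $\ka\ge.414$. So $\iota ab(a-b)\ge-.04b\ge-.64\ka^2b$, and the second line of $Q$ is nonnegative. If $x\ge\frac12$, that line is at least
\[
k^2\bt\big(2.6xH(\ga)/\ga-\la\iota\sin2\ga\big)\ge-.2\bt .
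\]
In all cases
\[
S'\ge2.15\ka b+(a-b)\big[2-X(1+T)-\bt\big(X(1+T)+2\sin^2X+.2\big)\big].
\]

Suppose $\ka\ge.6$. For acute triples $X$ increases with $\al$, so $\ka\le t-(1-t)\tan^2\bt$. As $x\ge\bt$, this forces $\bt\le.45$. Since $X(1+T)\le.886$, the bracket is positive.

Suppose $\ka\le.6$. The cosine rule for angles gives $1.414\bt\le v\le(b+\ka^2)/\sin^2X$. So the bracket is at least $2-X(1+T)-J(\ka^2+b)$, where
\[
J=\frac{X(1+T)+2\sin^2X+.2}{1.414\sin^2X}.
\]
For $\ka\le.6$ one has $J\le3$ and $2-X(1+T)-J\ka^2\ge\ka/4$. Since $a\le\ka$, Cauchy--Schwarz gives
\[
2.15\ka b+\tfrac14\ka(a-b)\ge3.8\,b(a-b).
\]
Hence $S'\ge0$.

\smallskip\noindent{\em Step 2: the case $\al=\bt\le x_*$.} Put $\psi=\tan\bt/\bt\ge\la$. Now
\[
a=b=\eta=\sin\nu=\tau\tan\bt,\qquad t-\ka=(1-t)\tan^2\bt,\qquad k^2\cos^2\bt=1-\eta^2 .
\]
Also $2y\sin^2X-g(\ka)\ge2ys^2-g(t)+t-\ka$. So \eqref{pos} gives
\[
\begin{split}
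S\ge{}&\bt(2s^2-g(t))-2x(1+\bt)\nu+(X-x)(1-\bt^2)\\
&-2h(x)\bt^2+3k^2h(x)H(\bt)^2+\bt^2(\psi^2F-2\tau\psi),
\end{split}
\]
where
\begin{align*}
F&=(1-t+2\tau^2)\bt+x\big[(1-\tau^2)(3-2\bt+3\bt^2)-4\bt-3\eta^2(1-\bt)^2\big]\\
&\ge F_0:=(1-t+2\tau^2)\bt+x\big[\tfrac83(1-\tau^2)-(4+1.5\tau^2)\bt\big].
\end{align*}
We bound the terms in turn.
\begin{itemize}
\item The two terms containing $h(x)$ add up to at least $-2|h(x)|\bt^2$, because $kH(\bt)\le\bt$.
\item Convexity of $\phi$ gives $X-x\ge\frac2\la\tau(\sec\bt-1)$. Hence $(X-x)(1-\bt^2)\ge\la\tau\bt^2$.
\item We have $\nu\le\tau\bt(1+1.26\bt^2)$. The power series of $\nu$ in $\bt$ has positive coefficients, so it suffices to check this at $\bt=x_*$.
\item Checking $\bt=0$ and $\bt=x_*$ shows that $F_0\ge0$, and that $\la F_0\ge\tau$ if $x\le\frac34$. If $x>\frac34$, then $2\tau(\psi-\la)\le.7\bt$. Hence
\[
\psi^2F-2\tau\psi\ge\la^2F_0-2\la\tau-.7\bt\,\mathbf 1_{x>3/4}.
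\]
\end{itemize}
Altogether $S/\bt\ge U_0+U_1\bt-U_2\bt^2$, where
\begin{align*}
U_0&=(1-t)(2+t)-2x\tau>0,\\
U_1&=6.57x(1-\tau^2)-2|h(x)|-(\la+2x)\tau,\\
U_2&=\la^2\big[x(4+1.5\tau^2)-(1-t)-2\tau^2\big]+3.78x\tau+.7\cdot\mathbf 1_{x>3/4}>0 .
\end{align*}
By concavity in $\bt$, it remains to check that $U_0/x_*+U_1-U_2x_*>0$ for $0<x<1$. This function is asymptotic to about $5.5x$ at $0$ and $7.5\ga$ at $1$. At $x=.1,.2,\ldots,.9$ its values are
\[
.48,\quad.79,\quad.90,\quad.72,\quad.18,\quad.40,\quad.58,\quad.53,\quad.47 .
\]
The dip at $x=\frac12$ is a corner, where $x_*$ changes from $x$ to $\ga$, and it is a local minimum. \QED

\begin{thebibliography}{99}
\bibitem{BV} C. Bachoc and F. Vallentin, New upper bounds for kissing numbers from semidefinite programming, J. Amer. Math. Soc. 21 (2008), 909--924.
\bibitem{BF} J. J. Benedetto and M. Fickus, Finite normalized tight frames, Adv. Comput. Math. 18 (2003), 357--385.
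\bibitem{BFG} D. Bilyk, D. Ferizovi\'c, A. Glazyrin, R. W. Matzke, J. Park and O. Vlasiuk, Optimal measures for multivariate geometric potentials, arXiv:2303.14258.
\bibitem{BM} D. Bilyk and R. W. Matzke, On the Fejes T\'oth problem about the sum of angles between lines, Proc. Amer. Math. Soc. 147 (2019), 51--59.
\bibitem{BMN} D. Bilyk, R. W. Matzke and J. Nathe, Geodesic distance Riesz energy on projective spaces, arXiv:2409.16508.
\bibitem{CW} H. Cohn and J. Woo, Three-point bounds for energy minimization, J. Amer. Math. Soc. 25 (2012), 929--958.
\bibitem{FT} L. Fejes T\'oth, \"Uber eine Punktverteilung auf der Kugel, Acta Math. Acad. Sci. Hungar. 10 (1959), 13--19.
\bibitem{FVZ} F. Fodor, V. V\'{\i}gh and T. Zarn\'ocz, On the angle sum of lines, Arch. Math. 106 (2016), 91--100.
\bibitem{GL} D. V. Gorbachev and D. R. Lepetkov, Refinement of the mean angle estimation in the Feyesh Toth problem, Chebyshevskii Sb. 23, no. 3 (2022), 245--248.
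\bibitem{LM1} T. Lim and R. J. McCann, On Fejes T\'oth's conjectured maximizer for the sum of angles between lines, arXiv:2007.08698.
\bibitem{LM2} T. Lim and R. J. McCann, Maximizing expected powers of the angle between pairs of points in projective space, with an appendix by D. Bilyk, A. Glazyrin, R. Matzke, J. Park and O. Vlasiuk, arXiv:2007.13052.
\bibitem{MM} J. W. Moon and L. Moser, On a problem of Tur\'an, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 7 (1962), 283--286.
\end{thebibliography}
\end{document}
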